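# Permutation binomials $X^n(X^{d(q-1)}+a)$ of $\mathbb F_{q^2}$: finiteness uniformly in the exponents

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q$ be a prime power, let $n,d\ge1$ and $a\in\mathbb F_{q^2}^*$, and put
$$f=X^n\bigl(X^{d(q-1)}+a\bigr).$$
Zieve [Z] determined when $f$ permutes $\mathbb F_{q^2}$ in the case $a^{q+1}=1$. **We assume throughout that $a^{q+1}\ne1$.**

Hou [H1] proved that for $n=1$ and fixed $d\ge3$, only finitely many pairs $(q,a)$ with $d\mid q+1$ give a permutation. The best later results known to me are the following.

* Hou [H3] showed that for $n=1$ and $d\ge3$, $f$ is not a permutation when $q$ is large relative to $d$.
* Put $n^*=\max\{n,2d-n\}$. Hou and Pallozzi Lavorante [HP, Theorems 1.9 and 1.10] proved nonexistence for $q\ge(2n^*)^4$ under additional hypotheses. One case is $d=3$ with $q$ even. Another is that $d\mid q+1$, $d-n>1$, and $\gcd(d,n+1)$ is a power of $2$.
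* The permutations have been classified for all exponents when $\gcd(d,q+1)=1$, by Hou [H2, Theorem 4.2] after a monomial substitution. Tang and Fan [TF] recently did the same when $\gcd(d,q+1)=2$. Both cases contain infinite families.

For $\gcd(d,q+1)\ge3$, these results apply only when $n$ and $d$ are small compared with $q$. Our main theorem removes this restriction.

**Theorem 1.** *For every $e\ge3$ there is a constant $C(e)$ with the following property. If $q>C(e)$, then $f$ does not permute $\mathbb F_{q^2}$ for any $n\ge1$, any $d$ with $\gcd(d,q+1)=e$, and any $a\in\mathbb F_{q^2}^*$ with $a^{q+1}\ne1$.*

The finiteness theorem of [H1] is the case $n=1$, $d=e$. Theorem 1 is new even for Hou's binomials $aX+X^{r(q-1)+1}$, since it bounds $q$ in terms of $\gcd(r,q+1)$ alone. The hypothesis $e\ge3$ is sharp.

It follows that for every $e_0$, the lists in [Z], [H2] and [TF] contain all permutations $f$ with $\gcd(d,q+1)\le e_0$, apart from finitely many $q$. Also, Tu, Zeng, Jiang and Li conjectured (see [HP, §1]) that $f$ is never a permutation when $d=3$ and $q$ is an odd power of $2$. Theorem 1 proves this for all but finitely many $q$, for all $n$ at once.

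The proof uses compactness and gives no explicit value of $C(e)$. For given exponents we also prove an explicit bound.

**Theorem 2.** *Let $d\ge3$ and $\gcd(n,d)=1$. If $(n,d)=(3,4)$ or $(5,4)$, assume $q\not\equiv1\pmod4$. If $f$ permutes $\mathbb F_{q^2}$, then $q<(4dn^*)^2$.*

For $d\ge3$, this removes the additional hypotheses of [HP], lowers their bound from quartic to quadratic in $n$, and settles [HP, Question 1.8]. The two excluded cases do contain infinite families [TF].

**Method.** From infinitely many counterexamples to Theorem 1 we extract a limit, in which the exponent has a $p$-adic part $s$ and a real part $\theta$ (§4). A dynamical argument on the $p$-adic solenoid shows that $s$ and $\theta$ are rational (§5). The vanishing of the power sums then says that a certain product of algebraic functions is constant, and we rule this out by computing its divisor (§6).

Applying Lucas' theorem to special power sums, and reducing modulo an auxiliary prime, are ideas from [H1]. For $e=2$, the residue formula modulo $p$ and the product argument in Lemma 3 appear in [TF]. Weil's bound is used as in [H3] and [HP].

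## 2. Reductions

Write $\mu_j$ for the group of $j$-th roots of unity, and put
$$\alpha=-a,\qquad N=\alpha^{q+1}\in\mathbb F_q\setminus\{0,1\},\qquad M(y)=\frac{1-\alpha^qy}{y-\alpha},\qquad R(t)=\frac{1-Nt}{1-t}.$$
Then $M(\alpha t)=-R(t)/\alpha$, and $(y-\alpha)^{q-1}=M(y)/y$ on $\mu_{q+1}$. The map $M$ commutes with $y\mapsto y^{-q}$. Replacing $\alpha$ by $1/\alpha$ replaces $M(y)$ by $\alpha^{1-q}M(1/y)$.

We use two standard facts.

**(P)** If $c\mid q+1$ and $X^nH(X^{c(q-1)})$ permutes $\mathbb F_{q^2}$, then $\gcd(n,q-1)=1$ and $y^nH(y)^{c(q-1)}$ permutes $\mu_{(q+1)/c}$.

**(W)** Let $C\subset\mathbb P^1\times\mathbb P^1$ be an irreducible curve over $\overline{\mathbb F}_q$ of geometric genus $\gamma$, stable under $(x,x')\mapsto(x^{-q},x'^{-q})$. Then at least $q+1-2\gamma\sqrt q$ places of $C$ lie over $\mu_{q+1}\times\mu_{q+1}$.

Fact (W) is Weil's bound, after a Möbius change of coordinates taking $\mu_{q+1}$ to $\mathbb P^1(\mathbb F_q)$.

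Fix $e\ge3$. Put $\Delta(V)=V(V^e-1)\Delta_e(V)$, where
$$\Delta_3=(V-1)^2+3,\qquad \Delta_4=(V^4+3)^2+16,\qquad \Delta_e=1\quad(e\ge5).$$
When $e\mid q+1$, put $m=(q+1)/e$ and $v=\alpha^m$, so that $N=v^e$. Call $(q,s,\alpha)$, with $s\in\mathbb Z$ and $\alpha\in\mathbb F_{q^2}^*$, a *solution* if $e\mid q+1$, $\Delta(v)\Delta(1/v)\ne0$, and
$$G(y)=y^sM(y)^e$$
permutes $\mu_m$. Only $s\bmod m$ matters. If $(q,s,\alpha)$ is a solution, then so is $(q,-s,1/\alpha)$.

**Lemma 3.** *If $f$ permutes $\mathbb F_{q^2}$ and $\gcd(d,q+1)=e$, then $(q,s,\alpha)$ is a solution for some $s$.*

*Proof.* Choose $\kappa>0$ prime to $q^2-1$ with $\kappa d\equiv e\pmod{q+1}$. Substituting $X^\kappa$ for $X$, we may assume $d=e$. By (P), $G$ permutes $\mu_m$ for $s=n-e$. It remains to check that $\Delta_e(v^{\pm1})\ne0$.

If $e=4$, this holds because $N\in\mathbb F_q$ and $-1$ is a nonsquare in $\mathbb F_q$. If $e=3$ and $q$ is even, it holds because $\Delta_3=V^2$.

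Let $e=3$ and let $q$ be odd. Then $n$ is odd. Multiplying the values $y^n(y-\alpha)^{3(q-1)}$ over $y\in\mu_m$ gives $(v-1)^{3(q-1)}=1$. Since $v^3\in\mathbb F_q$, also $(v^{-1}-1)^{3(q-1)}=1$. But $-3$ is a nonsquare in $\mathbb F_q$, so $(\sqrt{-3})^{3(q-1)}=-1$. ∎

**Lemma 4.** *For fixed $b\ge1$, the solutions with $m\mid sb$ have bounded $q$.*

*Proof.* Replacing $b$ by $\gcd(b,m)$, we may assume that $eb$ is prime to $q$. Take $\xi$ of order $e$ and put $J(y)=M^{-1}(\xi M(y))$.

The Möbius map $J$ has order $e\ge3$ and fixed points $\alpha$ and $\alpha^{-q}$. It does not preserve $\{0,\infty\}$, since otherwise $J^2$ would have four fixed points. Hence $J(x^{eb})$ has a simple zero or pole, and the curve $x'^{eb}=J(x^{eb})$ is irreducible. Its genus is at most $(eb-1)^2$.

For large $q$, (W) gives a point of this curve with $x,x'\in\mu_{q+1}$. Then $y=x^{eb}$ and $y'=x'^{eb}=J(y)$ are distinct elements of $\mu_m$ with $y^s=y'^s=1$. So $G(y)=G(y')$, a contradiction. ∎

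## 3. A family of curves, and the proof of Theorem 2

Let $\Omega=\overline{\mathbb F}_p$ and $N\in\Omega\setminus\{0,1\}$. Let $B,E$ be coprime positive integers, and put
$$h(t)=t^{-B}R(t)^E.$$
This function is separable of degree $B+E$. Call $(B,E,N)$ *special* if $B=1$ and either $E=3$, $N=-8$, or $E=4$, $(N+3)^2=-16$.

**Lemma 5.** *Let $\zeta\in\Omega^*$, and let $t'\ne t$ be algebraic over $\Omega(t)$ with $h(t')=\zeta h(t)$. Put $L=\Omega(t,t')$ and $\nu=[L:\Omega(t)]$. Let $\delta=1$ if $\zeta=1$, and $\delta=0$ otherwise.*

*(a) Some place of $L$ has $\operatorname{ord}t=\pm E$ and $\operatorname{ord}t'=0$.*

*(b) If $E\ge2$, then $\nu=B+E-\delta$.*

*(c) If $E\ge3$ and $t$ is an $\ell$-th power in $L$ for a prime $\ell$, then $\zeta=1$ and $(B,E,N)$ is special.*

*Proof.* Since $\Omega(h(t))=\Omega(h(t'))$, both $t$ and $t'$ have degree $\nu$ on $L$.

(a), (b). Consider the polynomial
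$$(1-NY)^E-\zeta h(t)\,Y^B(1-Y)^E$$
over $\Omega((1/t))$, with $\operatorname{val}(1/t)=1$. It has $B$ roots of valuation $-1$, and $E$ roots with $\operatorname{val}(1-NY)=B/E$. Since $\gcd(B,E)=1$, the latter roots are conjugate, and each generates a totally ramified extension of degree $E$. So they are roots of a single irreducible factor $\Phi$ over $\Omega(t)$. If $\Phi(t')=0$, then (a) holds.

Suppose $\Phi(t')\ne0$. Then each pole of $t$ is a pole of $t'$ of the same order, so $t$ and $t'$ have the same polar divisor. The zero divisor of $h(t)$ is $B\operatorname{div}_\infty t+E\operatorname{div}_0(1-Nt)$, and similarly for $t'$. Hence $(1-Nt')/(1-Nt)$ is constant.

Thus $t\mapsto t'$ is a nonidentity affine map permuting the poles $0,1$ of $h$ with their multiplicities. This forces $t'=1-t$ and $B=E=1$, and (a) holds at $t=0$.

In particular, if $E\ge2$, every root other than $t$ is a root of $\Phi$. This proves (b).

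(c). We have $\ell\mid E$ by (a), and $\ell\ne p$ by separability. By (b), $L$ is the function field of the unique nondiagonal component $C$ of $h(t')=\zeta h(t)$. We have
$$R\bigl(1/(Nt)\bigr)=N/R(t),\qquad h\bigl(1/(Nt)\bigr)=N^{B+E}/h(t).$$
Therefore $\iota(t,t')=\bigl(1/(Nt'),1/(Nt)\bigr)$ defines an automorphism of $L$.

Write $t=x^\ell$ and $y=x/\iota(x)$, so that $y^\ell=Ntt'$. The zeros of $t$ and $t'$ lie over $h=\infty$, and their poles lie over $h=0$. So $\deg y=2\nu/\ell$, and the divisor
$$Z=\sum_{\xi\in\mu_\ell\setminus\{1\}}\operatorname{div}_0(y-\xi)\ \le\ \operatorname{div}_0(Ntt'-1)$$
has degree $2\nu(\ell-1)/\ell$. We show that $\deg Z\le4$.

A place $\mathfrak p$ in $Z$ lies over a point $(t_0,1/(Nt_0))$ of $C$. There $\zeta h(t_0)^2=N^{B+E}$, so $t_0$ is neither a zero nor a pole of $h$. The place $\iota\mathfrak p$ lies over the same point, and $\iota\mathfrak p\ne\mathfrak p$ because $y(\mathfrak p)\ne1$. The point is therefore singular, and $h'(t_0)=0$.

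Away from the zeros and poles of $h$, the zeros of $h'$, with multiplicity, are those of
$$B(1-Nt)(1-t)-E(1-N)t.\tag{1}$$
The part of $Z$ over our point has degree at most the intersection multiplicity of $C$ with $Ntt'=1$ there. This multiplicity is
$$\operatorname{ord}_{t_0}\bigl(\zeta h^2-N^{B+E}\bigr)-\delta\operatorname{ord}_{t_0}(Nt^2-1).$$
Put $r(t_0)=\operatorname{ord}_{t_0}(h-h(t_0))$, so that $r(t_0)\le1+\operatorname{ord}_{t_0}h'$.

* If $p$ is odd, then $\deg Z\le\sum r(t_0)\le4$. Equality requires two distinct roots of (1), which are then $t_0$ and $1/(Nt_0)$.
* If $p=2$, then $B$ and $E$ must be odd, and (1) equals $Nt^2+1$. There is a single point, and it lies on the diagonal, so $\zeta=1$. Hence $\deg Z\le2r(t_0)-2\le4$. Equality requires $r(t_0)=3$.

Thus $\nu(\ell-1)\le2\ell$, while $\nu\ge E\ge3$ and $\ell\mid E$. This leaves $\ell=3$ with $\nu=E=3$, or $\ell=2$ with $\nu=E=4$. In both cases $B=\delta=1$ and $\deg Z=4$.

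In the coordinate $Y=R(t)$ we have $h=Y^E(Y-N)/(Y-1)$. So the fibre over $w=h(t_0)$ is given by
$$H(Y)=Y^{E+1}-NY^E-wY+w.$$

If $p=2$, then $E=3$ and $H=(Y-c)^3(Y-u)$ with $c\ne0$. The coefficient of $Y^2$ gives $u=c$. Then $N=4c=0$, a contradiction.

If $p$ is odd, then $H$ has two double roots with product $N$. So $(Y^2-cY+N)^2\mid H$ for some $c$. For $E=3$, comparing coefficients gives $2c=N$ and $c^2+2N=0$, whence $N=-8$. For $E=4$, let $u$ be the fifth root of $H$. Then
$$2c+u=N,\qquad c^2+2N+2cu=0,\qquad 2cN+u(c^2+2N)=0.$$
These equations give in turn $c\ne0$, $N=u^2$, $c=u(u-1)/2$ and $u^2+2u+5=0$. Hence $(N+3)^2=4(u+1)^2=-16$. ∎

**Corollary 6.** *In the setting of Lemma 5, let $e\ge3$ divide $E$. Let $z^e=t$ and $z'^e=t'$, and put $g(Y)=Y^{-B}R(Y^e)^{E/e}$, so that $g(z')=\zeta_1g(z)$ with $\zeta_1^e=\zeta$. Assume that $\zeta\ne1$ or that $(B,E,N)$ is not special.*

*Then $z'$ has degree $B+E-\delta$ over $\Omega(z)$. Its conjugates are all the roots of $g(Y)=\zeta_1g(z)$, except for one root $\xi z$ with $\xi\in\mu_e$ when $\zeta=1$.*

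*Proof.* By Lemma 5(c), $Y^e-t$ is irreducible over $L$. Hence $[\Omega(z,z'):\Omega(z)]\ge[L(z):\Omega(z)]=B+E-\delta$. On the other hand $\deg g=B+E$. If $\zeta=1$, the equation has the root $\xi z\ne z'$, where $\xi\in\mu_e$ and $\xi^{-B}=\zeta_1$. ∎

**Proof of Theorem 2.** Put $B=|n-d|$, so that $n^*=B+d$. By (P), after replacing $\alpha$ by $1/\alpha$ if $n>d$, the function $g_0(x)=x^{-B}M(x^d)$ is injective on $\mu_{q+1}$.

The triple $(B,d,N)$ is not special. For $d=3$, that would make $q$ odd and $n$ even, contrary to (P). For $d=4$, it would give $n\in\{3,5\}$ and $q\equiv1\pmod4$.

Put $x=\alpha^{1/d}z$ and apply Corollary 6 with $e=E=d$ and $\zeta_1=1$. A root $z'\ne z$ of $g(z')=g(z)$ has $z'^d\ne z^d$, because $\gcd(B,d)=1$. So $g_0(x')=g_0(x)$ has a unique nondiagonal component $C$, and $x$ has degree $n^*-1$ on $C$.

The function $u=x'/x$ is nonconstant on $C$, and the equation $M(u^dx^d)=u^BM(x^d)$ shows that $\deg u\le2d$. By Riemann's inequality, $C$ has genus at most $(2d-1)(n^*-2)$. By injectivity, every place counted in (W) has $u=1$. Hence
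$$q+1-2(2d-1)(n^*-2)\sqrt q\le2d,$$
which implies $\sqrt q<4dn^*$. ∎

## 4. Passing to the limit

Fix $e\ge3$ again. Given $\theta\in\mathbb R$ and $k\ge1$, define
$$\rho_k(s,m,v)=\operatorname*{Res}_{t=1}\ t^{\,sk-m\lceil k\theta\rceil}\,R(t)^{ek}\,d\log(1-vt^m).$$
Here $N=v^e$, and powers of $t$ are expanded binomially in $t-1$. Thus $\rho_k\in\mathbb Q[s,m,v,(1-v)^{-1}]$.

A *limit solution* consists of a prime $p\nmid e$, the ring of integers $\mathcal O$ of a finite unramified extension of $\mathbb Q_p$, and elements $s\in\mathbb Z_p$, $\theta\in\mathbb R$, $v\in\mathcal O$, such that $\Delta(v)$ is a unit and
$$\rho_k(s,1/e,v)\in pk\,\mathcal O\qquad\text{for all }k\ge1.\tag{2}$$

**Proposition 7.** *If there are solutions with arbitrarily large $q$, then there is a limit solution.*

*Proof.* Take a sequence of solutions with $q\to\infty$ and $0\le s<m$. Passing to a subsequence, assume $s/m\to\theta$. Using the symmetry $(s,\alpha)\mapsto(m-s,1/\alpha)$ and a further subsequence, assume $s/m\le\theta$ throughout.

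Fix $k$. By Lemma 4, eventually $m\nmid sk$. Eventually also $\lceil ks/m\rceil=\lceil k\theta\rceil$. Then
$$j=sk-m(\lceil k\theta\rceil-1)\in[1,m-1].$$

Replace $\alpha$ and the elements of $\mu_m$ by their Teichmüller lifts to the Witt ring of $\mathbb F_{q^2}$. Each lifted value $G(y)$ is congruent modulo $p$ to an $m$-th root of unity, and each such root occurs once. A congruence modulo $p$ gives a congruence of $k$-th powers modulo $pk$. Since $m\nmid k$, we obtain
$$\sum_{y^m=1}y^jM(y)^{ek}\equiv0\pmod{pk}.$$
The left side is the sum of the residues at $\mu_m$ of
$$y^jM(y)^{ek}\frac{m\,dy}{y(y^m-1)}.$$
The only other pole of this differential is $y=\alpha$. Substituting $y=\alpha t$ shows that its residue there is a unit times $\rho_k(s,m,v)$. So for each $k$, eventually
$$\rho_k(s,m,v)\equiv0\pmod{pk}.\tag{3}$$
We may assume that $p$ is constant or that $p\to\infty$.

*Suppose $p$ is constant.* In characteristic $p$ we have $t^{em}\equiv t\pmod{(t-1)^q}$. So (3) with $k=1$ shows that $v\in\mathbb F_{q^2}$ is a root of
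$$\sum_{l=0}^{e-1}V^l\operatorname*{Res}_{t=1}\ t^{s+lm-1}\frac{(1-V^et)^{e-1}}{(1-t)^e}\,dt\ \in\mathbb F_p[V].$$
This polynomial has degree less than $e^2$, and its value at $V=1$ is $-e\ne0$. Hence $v$ takes finitely many values in $\overline{\mathbb F}_p$.

Pass to a subsequence along which $v$ is constant and $s$ converges in $\mathbb Z_p$. Since $m\to1/e$ in $\mathbb Z_p$, the limit of (3) is (2), for the Teichmüller lift of $v$.

*Suppose $p\to\infty$.* A nonprincipal ultraproduct of the fields $\mathbb F_{q^2}$ has characteristic $0$. By (3), it contains elements $s,v$ with $\Delta(v)\ne0$ and $\rho_k(s,1/e,v)=0$ for all $k$.

Cassels' theorem [C] states that, given a finitely generated field of characteristic $0$ and a finite set of its nonzero elements, there are infinitely many primes $p$ for which the field embeds in $\mathbb Q_p$ with that set mapping to units. Apply it to $\mathbb Q(s,v)$ and the nonzero elements among $e,s,v,\Delta(v)$. This gives a limit solution with $\mathcal O=\mathbb Z_p$. ∎

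It remains to prove that no limit solution exists. Fix one, and write $z=t^{1/e}\in\mathbb Z_p[[t-1]]$.

## 5. The limit exponents are rational

**Proposition 8.** *Both $s$ and $\theta$ are rational.*

In this section $v$ and $N$ denote residues modulo $p$. Fix a power $P>1$ of $p$ with $P\equiv1\pmod e$ and $v^P=v$. The letters $Q,Q'$ denote elements of $P^{\mathbb Z}$.

### 5.1. The equations on the solenoid

Put $\lambda=1-1/N$. For integers $j\ge0$ and $x\in\mathbb Z_p$, put
$$D(j,x)=\sum_i\binom ji\binom xi\lambda^i=\operatorname*{Res}_{t=1}\ t^x\Bigl(\frac RN\Bigr)^j\frac{dt}{t-1}.$$
We have
$$R\,d\log(1-vz)=\frac Ne\sum_{i=0}^{e-1}v^{-i}t^{-i/e}\frac{dt}{t-1}.$$
So (2), reduced modulo $p$, gives
$$\sum_{i=0}^{e-1}v^{-i}D\Bigl(ek-1,\ sk-\frac{\lceil k\theta\rceil+i}{e}\Bigr)=0\qquad(k\ge1).\tag{4}$$

Let
$$\Sigma=(\mathbb Q_p\times\mathbb R)\big/\{(-c,c):c\in\mathbb Z[1/p]\}$$
be the $p$-adic solenoid. It is a compact divisible group with dual $\mathbb Z[1/p]$, and the image of $\{0\}\times\mathbb R$ is dense in it. Each $X\in\Sigma$ has a unique representative $([X],\{X\})\in\mathbb Z_p\times[0,1)$.

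The torsion points are the classes of $(-c,c)$ with $c\in\mathbb Q$. The $e$-torsion subgroup $\Sigma[e]$ consists of the $e$ classes $(-i/e,i/e)$. Multiplication by $P$ is an automorphism of $\Sigma$ that fixes $\Sigma[e]$ pointwise.

Put $\eta=(s/e,-\theta/e^2)\in\Sigma$. For integers $K\ge1$, put
$$W(X)=v^{-\lfloor e\{X\}\rfloor},\qquad F_K(X)=W(X)\,D(K-1,[X]).$$
Then (4) says that, for $K=ek$,
$$\sum_{T\in\Sigma[e]}F_K(K\eta+T)=0.\tag{5}$$
Call $X$ *regular* if $e\{X\}\notin\mathbb Z$. The regular points form a dense open set, stable under $\Sigma[e]$, on which $W$ and these $F_K$ are locally constant.

Write $F\doteq F'$ if, on each coset of $\Sigma[e]$, $F$ is a nonzero constant multiple of $F'$.

For $Q\ge1$ we have $[X]=x_0+Q[X/Q]$, where $x_0=Q\{X/Q\}-\{X\}$ is an integer in $[0,Q)$. Lucas' theorem and $\lambda^Q=\lambda$ give
$$D(j_0+Qj_1,[X])=D(j_0,[X])\,D(j_1,[X/Q])\qquad(0\le j_0<Q),\tag{6}$$
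$$D(Q-1,[X])=N^{-x_0}\doteq W(X/Q)/W(X).\tag{7}$$
The last step holds because $v^Q=v$ and the integer $ex_0-Q\lfloor e\{X/Q\}\rfloor+\lfloor e\{X\}\rfloor$ is constant on cosets.

Similarly, for $Q=P$, the congruence $\binom{P-2}{i}\equiv(-1)^i(i+1)$ for $0\le i<P$ gives
$$D(P-2,[X])=N^{-x_0}\bigl(1+(1-N)[X]\bigr).$$
Each coset contains two points whose values $[X]$ differ by $1/e$. Therefore
$$F_{P-1}\text{ does not vanish identically on any coset of }\Sigma[e].\tag{8}$$

By (6) and (7), $F_{QK}(QX)\doteq F_K(X)$. For positive $K\in\mathbb Z[1/p]$, define $F_K(X)=F_{QK}(QX)$, using the least $Q\ge1$ with $QK\in\mathbb Z$. The scaling relation then holds for all $Q$, and (5) holds for all positive $K\in e\mathbb Z[1/p]$. Call such $K$ *admissible*.

**Lemma 9.** *Let $K$ be admissible. Suppose that either (i) $K\le Q<Q'$, or (ii) $Q'<Q$ and $K\in Q\mathbb Z$. Then $K'=K-Q+Q'$ is admissible, and*
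$$F_{K'}(X)\doteq F_K(X)\,W(X/Q')/W(X/Q).$$

*Proof.* Admissibility follows from $P\equiv1\pmod e$. In case (i), rescale so that $K\in\mathbb Z$. Then apply (6) and (7) to $K'-1=(K-1)+Q(Q'/Q-1)$.

In case (ii), rescale so that $Q'=1$. Then $K'-1=Q(K/Q-1)$. So (6) gives $F_{K'}(X)=F_{K/Q}(X/Q)\,W(X)/W(X/Q)$, and $F_{K/Q}(X/Q)\doteq F_K(X)$. ∎

### 5.2. A nontorsion limit point

Assume that Proposition 8 is false. If $\theta$ is irrational, put $\Pi=P$. Otherwise $s$ is irrational, and we put $\Pi=1/P$. Let $\Lambda$ be the set of limit points of $\Pi^n\eta$ as $n\to+\infty$. It is closed, and $P\Lambda=\Lambda$.

**Lemma 10.** *The set $\Lambda$ is infinite and contains a nontorsion point.*

*Proof.* Suppose $\Lambda$ is finite. Its points are then periodic under $P$, and hence torsion. So $\Pi^nb\eta\to0$ for some integer $b\ge1$. Choose representatives $u_n\to0$ of these points in $\mathbb Q_p\times\mathbb R$.

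The subgroup defining $\Sigma$ is discrete, so $u_{n+1}=\Pi u_n$ for large $n$. The coordinate of $u_n$ that $\Pi$ expands must therefore vanish. This makes $\theta$ rational if $\Pi=P$, and $s$ rational if $\Pi=1/P$. Both are contradictions.

Now suppose that all points of $\Lambda$ are torsion. Let $b$ be the order of an accumulation point of $\Lambda$. Then $b\Lambda$ is a closed $P$-invariant set of torsion points accumulating at $0$. So it contains points $(-c_i,c_i)$ with $c_i\ne0$ and $c_i\to0$ in both $\mathbb Q_p$ and $\mathbb R$.

Multiply these points by positive powers of $P$, so that their real coordinates have absolute value in $[1,P]$. A subsequence converges to $(0,c)$ with $c\ne0$. This point lies in $b\Lambda$ and is not torsion, a contradiction. ∎

Fix a nontorsion point $y\in\Lambda$. By compactness, there is an infinite set $\mathcal I$ of positive integers along which
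$$\Pi^n\eta\to y,\qquad\Pi^{-n}\eta\to y^*,\qquad\Pi^{-n}y\to y_1,\qquad\Pi^ny^*\to y_2$$
for some $y^*,y_1,y_2\in\Sigma$.

### 5.3. Separating the terms of (5)

**Lemma 11.** *There is a nonempty open set $U\subset\Sigma$ with $PU=U$ and the following property. If $K$ is admissible and $Ky\in U$, then $F_K(K\eta+T)=0$ for every $T\in\Sigma[e]$.*

*Proof.* A *pattern* is a sequence $\mathbf a=(a_1,\dots,a_I)$ of even length with $(-1)^ia_i\in P^{\mathbb Z}$ and $\sum a_i=0$. For a pattern, put
$$\beta_i=\Bigl(\sum_{j<i}a_j\Bigr)y_1+a_i\eta+\Bigl(\sum_{j>i}a_j\Bigr)y_2,\qquad \phi_{\mathbf a}(X)=\prod_{i=1}^I W\Bigl(\frac{X+\beta_i}{|a_i|}\Bigr)^{(-1)^i}.$$
Call $X$ *good for* $\mathbf a$ if all the points $(X+\beta_i)/|a_i|$ are regular. The good points form a dense open set, stable under $\Sigma[e]$, on which $\phi_{\mathbf a}$ is locally constant.

Since patterns have sum zero, concatenating them does not change their $\beta_i$, and so multiplies their functions $\phi$. Also $\phi_{Q\mathbf a}(QX)=\phi_{\mathbf a}(X)$.

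*Step 1. If $K$ is admissible and $Ky$ is good for $\mathbf a$, then*
$$\sum_{T\in\Sigma[e]}F_K(K\eta+T)\,\phi_{\mathbf a}(Ky+T)=0.\tag{9}$$

Take $n_1,\dots,n_I\in\mathcal I$, each sufficiently large in terms of $K$, $\mathbf a$ and its predecessors. Put $K'=K+\sum_ia_i\Pi^{-n_i}$. Applying Lemma 9 to successive pairs of terms, and then (5) to $K'$, gives
$$\sum_TF_K(K'\eta+T)\prod_iW\Bigl(\frac{\Pi^{n_i}K'\eta}{|a_i|}+T\Bigr)^{(-1)^i}=0.$$
Let $n_I\to\infty$ in $\mathcal I$, then $n_{I-1}\to\infty$, and so on down to $n_1$. In this iterated limit,
$$K'\eta\to K\eta+\Bigl(\sum_i a_i\Bigr)y^*=K\eta,\qquad \Pi^{n_i}K'\eta\to Ky+\beta_i.$$
By goodness, the product is eventually equal to $\phi_{\mathbf a}(Ky+T)$.

We must also check that eventually $F_K(K'\eta+T)=F_K(K\eta+T)$. Write $F_K(X)=F_{QK}(QX)$ with $QK\in\mathbb Z$.

* If $\theta$ is irrational, then $QK\eta+T$ is regular, which suffices.
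* If $\theta$ is rational, then $\Pi=1/P$, so $QK'$ is an integer. Thus $\{QK'\eta+T\}$ takes only finitely many values, and it eventually equals $\{QK\eta+T\}$. It follows that $[QK'\eta+T]\to[QK\eta+T]$, which again suffices.

This proves (9).

*Step 2. For distinct $T,T'\in\Sigma[e]$, the set*
$$U_{T,T'}=\{X:\ X\text{ is good for some }\mathbf a\text{ with }\phi_{\mathbf a}(X+T)\ne\phi_{\mathbf a}(X+T')\}$$
*is open, dense and invariant under $P^{\pm1}$.*

Openness and invariance follow from the remarks above. To see that the set is nonempty, take the pattern
$$\mathbf a=(-P,1,-P,1,\dots,-P,1,-P,P^2),$$
in which the pair $(-P,1)$ occurs $P$ times. Choose $X$ so that all the points $X_j=X+(0,jP)$, $0\le j<P$, are good for $\mathbf a$.

Only the last factor of $\phi_{\mathbf a}(X_j+T)$ depends on $j$. It equals $W(Y_j+T)$, where $Y_j=Y_0+(0,j/P)$ and $Y_0=(X+\beta_I)/P^2$. Since $P>e$, the integer $\lfloor e\{Y_j+T\}\rfloor$ takes both values $0$ and $e-1$.

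Write $T'-T=(-l/e,l/e)$ with $0<l<e$. Then $W(Y_j+T')/W(Y_j+T)$ takes both values $v^{-l}$ and $v^{e-l}$. These differ because $N\ne1$. So some $X_j$ lies in $U_{T,T'}$.

Being nonempty, open and $P$-invariant, $U_{T,T'}$ contains translates of arbitrarily long segments of $\{0\}\times\mathbb R$. That line is dense in the compact group $\Sigma$, so $U_{T,T'}$ is dense.

*Step 3.* Let $U=\bigcap_{T\ne T'}U_{T,T'}$, and suppose $Ky\in U$. Consider the functions $T\mapsto\phi_{\mathbf a}(Ky+T)$, where $\mathbf a$ runs over the patterns for which $Ky$ is good, including the empty pattern. They contain $1$, are closed under products, and separate the points of $\Sigma[e]$. Hence they span all functions $\Sigma[e]\to\overline{\mathbb F}_p$, and (9) proves the lemma. ∎

### 5.4. Proof of Proposition 8

We use the following fact.

**(S)** An infinite closed subgroup $H\subset\Sigma$ with $PH=H$ equals $\Sigma$.

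Indeed, the annihilator of $H$ is an ideal of $\mathbb Z[1/p]$ of infinite index, so it is zero.

Let $\Gamma\subset\Sigma^2$ be the closed subgroup generated by the differences of limit points of $\Pi^n(\eta,y)$ as $n\to+\infty$. Then $P\Gamma=\Gamma$. By Lemma 10 and (S), the first projection of $\Gamma$ is $\Sigma$. The second projection is either $\Sigma$ or finite.

Let $K_0$ be a positive multiple of $e$. By Lemma 9, we may repeatedly add terms $\Pi^{n'}-\Pi^n$, with $n<n'$ large, without changing the zero set of $F_{K_0}$. This gives:

$(*)$ *For each $\gamma\in\Gamma$, there are admissible $K$ with $K(\eta,y)$ arbitrarily close to $K_0(\eta,y)+\gamma$, such that $F_K$ and $F_{K_0}$ have the same zeros.*

Suppose the second projection is $\Sigma$. Take $K_0=P-1$, and use $(*)$ to arrange $Ky\in U$. Then Lemma 11 contradicts (8).

Suppose the second projection is finite. Multiplying $\Gamma$ by its order shows that $\Gamma\supset\Sigma\times\{0\}$.

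The closure $H$ of $\{key:k\ge1\}$ is a closed subsemigroup of a compact group, hence a subgroup. It is infinite because $y$ is not torsion. By (S), the increasing union $\bigcup_{c\ge0}P^{-c}H$ is dense, so it meets $U$. Since $U$ is open and $P$-invariant, some positive multiple $K_0$ of $e$ has $K_0y\in U$.

By $(*)$, we can choose $K$ with $Ky\in U$ and with $K\eta$ arbitrarily close to $(0,\tfrac12)$. Since $D(K_0-1,0)=1$, the function $F_{K_0}$ has no zeros near $(0,\tfrac12)$. So $F_K(K\eta)\ne0$, which contradicts Lemma 11. ∎

## 6. Rational exponents are impossible

### 6.1. A constant product

By Proposition 8, we may write $s/e-\theta/e^2=A/E$ in lowest terms, with $E\ge1$. Put $h=t^AR^E$. Choose $b\ge1$ such that $k_0=bE/e$ and $k_0\theta$ are integers. Then (2) with $k=k_0j$ gives
$$c_j:=\operatorname*{Res}_{t=1}\ h^{bj}\,d\log(1-vz)\in pj\,\mathcal O\qquad(j\ge1).$$

The element $w=h^{-b}$ is $(t-1)^{bE}$ times a unit. So $\mathcal O[[t-1]]$ is free of rank $bE$ over $\mathcal O[[w]]$. Let $\mathcal N(w)\in\mathcal O[[w]]^*$ be the norm of $1-vz$.

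The differential $d\log\mathcal N$ is the trace of $d\log(1-vz)$, and traces preserve residues. Hence
$$\mathcal N(w)/\mathcal N(0)=\exp\Bigl(\sum_{j\ge1}c_jw^j/j\Bigr)\equiv1\pmod p.$$
The congruence holds because $p^i/i!\in p\mathbb Z_p$ for all $i\ge1$, including when $p=2$.

Reduce modulo $p$ and work over $\Omega=\overline{\mathbb F}_p$. The norm of $1-vz$ from $\Omega((t-1))$ to $\Omega((h^{-b}))$ is a nonzero constant. Removing the $p$-part of $b$ replaces this norm by a $p$-power root of itself, so we may assume $p\nmid b$. The extension is then separable, since $\gcd(A,E)=1$.

Let $S$ be the set of the $bE$ conjugates of $z$ over $\Omega((h^{-b}))$. We have shown that
$$\prod_{z'\in S}(1-vz')\in\Omega^*.\tag{10}$$
For $z'\in S$, put $t'=z'^e$. Then $h(t')=\zeta h(t)$ for some $\zeta\in\mu_b$. So $\Omega(S)$ is a finite separable extension of $\Omega(z)$.

Exactly $E$ elements of $S$ have $\zeta=1$, namely the conjugates of $z$ over $\Omega((1/h))$. Every $z'\in S$ has residue $1$, so $z'\ne z$ implies $t'\ne t$.

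Suppose $A\ge0$, and take a place of $\Omega(S)$ over $z=1/v$. There every $h(t')$ vanishes. Since $h(\infty)\ne0$, every $z'$ is finite there. So the product in (10) vanishes at this place, a contradiction.

Thus $A=-B<0$, and Lemma 5 applies. For $z'\in S$, let $\mathcal N_{z'}$ be the norm of $1-vz'$ from $\Omega(z,z')$ to $\Omega(z)$. Taking the norm of (10) gives a relation between divisors on the $z$-line:
$$\operatorname{div}(1-vz)+\sum_{z'\in S\setminus\{z\}}\frac{\operatorname{div}\mathcal N_{z'}}{[\Omega(z,z'):\Omega(z)]}=0.\tag{11}$$

### 6.2. The case $e\nmid E$

Let $z'\ne z$ and $L=\Omega(t,t')$. If $z\in L(z')$, Kummer theory gives $t\in t'^jL^{*e}$ for some $j$. By Lemma 5(a) this forces $e\mid E$. Hence $z\notin L(z')=\Omega(t,z')$.

So some automorphism of $\Omega(z,z')$ fixes $z'$ and sends $z$ to $\xi z$, with $1\ne\xi\in\mu_e$. It follows that $\mathcal N_{z'}(\xi z)=\mathcal N_{z'}(z)$.

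Fix an injective character $\chi:\mu_e\to\mathbb C^*$, and apply to (11) the linear functional
$$\mathcal D\longmapsto\sum_{\omega\in\mu_e}\chi(\omega)\operatorname{ord}_{z=\omega/v}\mathcal D.$$
It vanishes on each $\operatorname{div}\mathcal N_{z'}$ with $z'\ne z$, by the invariance just proved. Its value on $\operatorname{div}(1-vz)$ is $1$. This is a contradiction.

### 6.3. The case $e\mid E$

Let $g$ be as in Corollary 6. The roots of $g(Y)=u$ are those of
$$uY^B(1-Y^e)^{E/e}-(1-NY^e)^{E/e}.$$
The leading coefficient of this polynomial and its value at $Y=1/v$ are both nonzero constant multiples of $u$. So the product of $1-vY$ over all its roots is a nonzero constant. By Corollary 6, $\mathcal N_{z'}$ is therefore constant whenever $\zeta\ne1$.

Suppose $(B,E,N)$ is not special. By Corollary 6, each of the $E-1$ elements $z'\ne z$ with $\zeta=1$ has degree $B+E-1$ over $\Omega(z)$. Its norm $\mathcal N_{z'}$ is a constant multiple of $1/(1-v\xi z)$ for some $\xi\in\mu_e$. Taking the order of (11) at $z=\infty$ gives
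$$-1+\frac{E-1}{B+E-1}=0,$$
which is impossible because $B\ge1$.

So $(B,E,N)$ is special. Since $e\ge3$ divides $E$, we have $e=E$. The case $e=4$ contradicts $\Delta_4(v)\ne0$. Thus $e=E=3$, $B=1$ and $N=-8$.

Substitute $z=(x-1)/(x+2)$. Then $1/x$ is a uniformizer at $z=1$, and
$$g(z)=\frac{1+8z^3}{z(1-z^3)}=\frac{x(x^3+8)}{x^3-1}.$$
So $h=g^3$ is invariant under $x\mapsto\omega x$ for $\omega\in\mu_3$, and these substitutions give the three elements of $S$ with $\zeta=1$. They lie in $\Omega(z)$. By (11), the function
$$\prod_{\omega^3=1}\Bigl(1-v\,\frac{\omega x-1}{\omega x+2}\Bigr)=\frac{(1-v)^3x^3+(2+v)^3}{x^3+8}$$
is constant. Hence
$$0=(2+v)^3-8(1-v)^3=9v\,\Delta_3(v),$$
which contradicts $\Delta(v)\ne0$ and $p\nmid e$.

Therefore no limit solution exists. By Proposition 7, the solutions have bounded $q$. By Lemma 3, this proves Theorem 1. ∎
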